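\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\iY}{\mathcal{Y}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\vac}{\mathsf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Mat}{\mathsf{Mat}}

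\title{Matrix product approximations to conformal field theories:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\"onig and Scholz showed that the genus-$0$ and genus-$1$ correlation functions of a unitary rational conformal field theory are approximated, with explicit error bounds, by matrix product states in the chiral case and by finitely correlated states in the full case. We give a short proof that starts from the Jacobi identity and quotes no convergence theorem. A differential equation in one variable shows that damped fields are Hilbert--Schmidt, and a single telescoping sum controls the effect of projecting every bond onto its lowest levels. The bond dimension also improves: for the same error bound we keep $N$ levels instead of $nN$, where $n$ is the number of insertions.
\end{abstract}

\section{Introduction}

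Tensor networks are among the few variational methods for many-body systems that come with guarantees. The best understood are matrix product states (MPS) and finitely correlated states (FCS)~\cite{FNW}, which approximate the ground states of gapped spin chains~\cite{Hastings}. For a quantum field theory, one can ask for a similar guarantee at the level of correlation functions. Two-dimensional conformal field theories (CFTs) are a natural first case, since they describe critical chains and have a rigorous formulation through vertex operator algebras (VOAs).

K\"onig and Scholz~\cite{KS} obtained such a guarantee on the sphere and on the torus. In this paper we give a short, self-contained proof of their theorem.

\subsubsection*{Prior work}

Our argument draws on three lines of work.

The first is~\cite{KS} itself, together with the letter~\cite{KS2}, which presents the same argument for Wess--Zumino--Witten models. We know of no other proof. There, the fields are damped on both sides by $q^{L_0/2}$. They are shown to be bounded by constructing adjoint intertwiners and applying Huang's convergence theorem on the torus~\cite{Huang}. The modes that change the level by more than $N$ are then discarded. The resulting operators still act on infinite-dimensional spaces. This calls for separate estimates of their norms and of the discarded parts, a second cutoff for traces, and a repetition of these steps for full theories. We keep four ideas from~\cite{KS}: the damping, the splitting of the damping factor in two, a telescoping sum, and the use of a corner of a completely positive map (a standard device, see~\cite{Paulsen}).

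Second, numerical work on quantum Hall states by Zaletel and Mong~\cite{ZM} and by Estienne, Regnault and Bernevig~\cite{ERB} cuts off the bond space at a fixed level. We use this cutoff in place of the cutoff on modes.

Third, Zhu~\cite{Zhu} and Huang~\cite{Huang} prove convergence on the torus by moving modes around a trace, reducing to finitely many functions by $C_2$-cofiniteness, and deriving differential equations. Gui~\cite{Gui} carries this to all genera. Section~\ref{sec:bounded} is an instance of their method. Our point is that only one power series in one variable is needed, and that for this series the method fits on a page. Positive traces were also used to bound vertex operators in~\cite{CT}. Much sharper bounds, with longer proofs, appear in the recent preprints~\cite{OAI,HT}; we do not use them.

\subsection{Results}

Throughout, $\cV$ is a unitary, $C_2$-cofinite VOA of CFT type, and $C_\cV=\dim\cV/C_2(\cV)$. As in~\cite{KS}, modules are unitary and are finite sums of irreducible ones. Rationality, which is also assumed there, plays no further role.

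\begin{theorem}[Main result, informal version]\label{thm:main}
Consider the genus-$0$ or genus-$1$ correlation functions of $n$ fields, taken from fixed finite-dimensional spaces and inserted at spacing $d$. For every integer $N\geq0$, they are approximated to within $2n\,e^{-(N+1)d/4}\Lambda$ by
\begin{enumerate}[(i)]
\item an MPS, for a chiral CFT;
\item an FCS in genus $0$ and a finite sum of FCS in genus $1$, for a diagonal full CFT.
\end{enumerate}
The bond dimension is at most $D_0\exp(2\pi\sqrt{C_\cV N/6})$. The prefactor $\Lambda$ is independent of $N$, and $D_0$ depends only on the modules. In (ii), only insertions other than the vacuum need to be counted in $n$.
\end{theorem}

The precise statements are Theorems~\ref{thm:chiral} and~\ref{thm:full}. They contain~\cite[Theorem~1.1]{KS} and its accompanying error bounds (Remark~\ref{rem:compare}), and the fields need not be primary. For an error $\eps\Lambda$, the bond dimension $D$ satisfies
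\[
\log (D/D_0)=O\Bigl(\sqrt{C_\cV\,d^{-1}\log(2n/\eps)}\Bigr).
\]
Thus $D$ grows more slowly than every positive power of $1/\eps$, and sub-exponentially in the ultraviolet cutoff $1/d$. In the latter statement the error is measured in units of the prefactor, as it is in~\cite[Section~5.3.2]{KS}.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:transfer} writes correlation functions as products of damped fields. Section~\ref{sec:bounded} proves that these are bounded. Sections~\ref{sec:chiral} and~\ref{sec:full} treat chiral and full theories, and Section~\ref{sec:outlook} concludes. Appendix~\ref{app:levels} reproves two standard algebraic facts about modules, so that nothing beyond the basic formalism of VOAs is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrix product states and finitely correlated states}

Let $\Mat_D$ denote the complex $D\times D$ matrices. An \emph{MPS} of bond dimension $D$ is a functional
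\[
\sigma(a_1\otimes\cdots\otimes a_n)=\tr\bigl[\mathsf A_1(a_1)\cdots\mathsf A_n(a_n)\,\mathsf X\bigr],
\]
where the $\mathsf A_j$ are linear maps into $\Mat_D$ and $\mathsf X\in\Mat_D$. An \emph{FCS} of bond dimension $D$ is a functional on $\Mat_p^{\otimes n}$ of the form
\[
\sigma(\Psi_1\otimes\cdots\otimes\Psi_n)=\rho\bigl(\mathbb E_{\Psi_1}\circ\cdots\circ\mathbb E_{\Psi_n}(e)\bigr),
\qquad \mathbb E_\Psi(Y)=\mathbb E(\Psi\otimes Y).
\]
Here $\mathbb E:\Mat_p\otimes\Mat_D\to\Mat_D$ is completely positive, $e\geq0$, and $\rho$ is a linear functional. Following~\cite[Section~2.1]{KS}, we require neither normalization nor positivity of $\rho$.

\subsection{Vertex operator algebras, modules and intertwiners}

We use the standard definitions~\cite{FHL,DL} and list the properties we need. The vacuum $\vac$ is a unit vector spanning $\cV_0$. Write $Y(v,z)=\sum_iv_{(i)}z^{-i-1}$. For homogeneous $v$ put $v_k=v_{(k+\wt v-1)}$, and extend this notation linearly in $v$. The conformal vector $\omega$ has modes $\omega_k=L_k$.

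A \emph{module} is a finite orthogonal sum of irreducible unitary modules; we use the same letter for its Hilbert space completion. It is graded by finite-dimensional levels, $A=\bigoplus_{l\geq0}A_l$, with $v_kA_l\subset A_{l-k}$. If $A$ is irreducible with lowest weight $h_A\geq0$, then $L_0=h_A+l$ on $A_l$. Unitarity means that
\begin{equation}\label{eq:adjoint}
(v_k)^*=(v^\dagger)_{-k},\qquad v^\dagger=e^{L_1}(-1)^{L_0}\phi(v),
\end{equation}
where $\phi$ is the antilinear involution of $\cV$. The components of $v^\dagger$ have weight at most $\wt v$.

Let $\iY$ be an intertwiner of type $\binom{C}{A\,B}$. For $a\in A$, we regard $\iY(a):=\iY(a,1)$ as an infinite matrix with finite blocks $\iY(a)_{ml}:B_l\to C_m$. The dependence on $z$ is recovered from
\begin{equation}\label{eq:dilation}
\iY(z^{L_0}a,z)=z^{L_0}\,\iY(a)\,z^{-L_0}.
\end{equation}
At $z=1$, the Jacobi identity states that for all $\mu,\nu\in\Z$,
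\[
\sum_{i\geq0}\binom{\mu}{i}\iY(v_{(\nu+i)}a)
=\sum_{i\geq0}(-1)^i\binom{\nu}{i}\Bigl(v_{(\mu+\nu-i)}\iY(a)-(-1)^\nu\iY(a)v_{(\mu+i)}\Bigr).
\]
Each block of this identity is a finite sum. For $v$ of weight $\Delta$, the cases $(\mu,\nu)=(k+\Delta-1,0)$, $(\Delta,-1)$ and $(\Delta,-2)$ read
\begin{align}
v_k\iY(a)-\iY(a)v_k&=\iY(v\langle k\rangle a),
& v\langle k\rangle a&:=\sum_{i\geq0}\tbinom{k+\Delta-1}{i}v_{(i)}a,\label{eq:J0}\\
v_0\iY(a)+\sum_{k\geq1}\bigl(v_{-k}\iY(a)+\iY(a)v_k\bigr)&=\iY(v*a),
& v*a&:=\sum_{i\geq0}\tbinom{\Delta}{i}v_{(i-1)}a,\label{eq:J1}\\
\sum_{k\geq1}k\bigl(v_{-k}\iY(a)-\iY(a)v_k\bigr)&=\iY(v\circ a),
& v\circ a&:=\sum_{i\geq0}\tbinom{\Delta}{i}v_{(i-2)}a.\label{eq:J2}
\end{align}
The last two involve Zhu's products~\cite{Zhu}. We extend $v\langle k\rangle$ linearly in $v$. Note that $v_{(i)}$ raises the level by $\Delta-i-1$.

Finally, let $C_2(A)=\operatorname{span}\{v_{(-2)}a: v\in\cV,\ a\in A\}$. The hypothesis $C_\cV<\infty$ enters through the following lemma.

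\begin{lemma}\label{lem:levels}
For every module $A$:
\begin{enumerate}[(i)]
\item $A_l\subset C_2(A)$ for all sufficiently large $l$;
\item $d_A(N):=\sum_{l\leq N}\dim A_l\leq\dim A_0\cdot\exp\bigl(2\pi\sqrt{C_\cV N/6}\bigr)$ for all $N\geq0$.
\end{enumerate}
\end{lemma}

Part (i) is due to Buhl~\cite{Buhl}; see also~\cite[Proposition~5.2]{ABD}. Part (ii) follows from the spanning sets of~\cite{KL,GN}. Both are proved in Appendix~\ref{app:levels}. By (ii), $\tr_Ax^{L_0}<\infty$ for $0<x<1$.

\section{Correlation functions and transfer operators}\label{sec:transfer}

For $j=1,\ldots,n$, let $\iY_j$ be an intertwiner of type $\binom{B^{(j-1)}}{A^{(j)}\,B^{(j)}}$, and let $a_j$ lie in a finite-dimensional subspace $S^{(j)}\subset A^{(j)}$. Fix $d>0$, $z\neq0$ and $0<r\leq1$, and set
\[
q=e^{-d},\qquad z_j=zq^j,\qquad \mathsf p=rq^n,\qquad \log z_j=\log z-jd.
\]
The correlation functions of genus $0$ and $1$ are
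\begin{align*}
F^{(0)}&=\bigl\langle\vac,\iY_1(z_1^{L_0}a_1,z_1)\cdots\iY_n(z_n^{L_0}a_n,z_n)\vac\bigr\rangle
&&(B^{(0)}=B^{(n)}=\cV),\\
F^{(1)}&=\tr\bigl[\iY_1(z_1^{L_0}a_1,z_1)\cdots\iY_n(z_n^{L_0}a_n,z_n)\,\mathsf p^{L_0}\bigr]
&&(B^{(0)}=B^{(n)}).
\end{align*}
They are defined as series over the intermediate levels, and their convergence is part of what we prove. We have omitted the customary scalar $\mathsf p^{-c/24}$ from $F^{(1)}$. For primary fields, these are the correlation functions at the equispaced points $-\log z_j$ considered in~\cite{KS}. Points that are equispaced in the coordinate $z$ itself are covered by Remark~\ref{rem:points}.

Define the damped fields and the \emph{transfer operator} by
\[
\W_j(a)=q^{L_0/2}\,\iY_j(a)\,q^{L_0/2},\qquad \T=\W_1(a_1)\cdots\W_n(a_n).
\]
By~\eqref{eq:dilation}, consecutive fields are separated by $(z_{j+1}/z_j)^{L_0}=q^{L_0}$, and the trace is closed by $(\mathsf pz_1/z_n)^{L_0}=(rq)^{L_0}$. Since $L_0\vac=0$, we have, term by term,
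\begin{equation}\label{eq:transfer}
F^{(0)}=\langle\vac,\T\vac\rangle,\qquad F^{(1)}=\tr[\T\,r^{L_0}].
\end{equation}
The strategy is to spend half of the damping on making the fields bounded, and the other half on suppressing high levels.

\section{Boundedness of damped intertwiners}\label{sec:bounded}

\begin{proposition}\label{prop:HS}
Let $\iY$ be an intertwiner of type $\binom{C}{A\,B}$. For all $a\in A$ and $0<t<1$, the operator $t^{L_0/2}\iY(a)t^{L_0/2}$ is Hilbert--Schmidt.
\end{proposition}

In~\cite[Section~4.2]{KS} this is deduced from Huang's theorem. We prove it directly.

\begin{proof}
We may assume that $A,B,C$ are irreducible. Regard $t$ as a formal variable. For block matrices $X,X'$ from $B$ to $C$, and for $a,b\in A$, put
\[
(X,X')=\sum_{m,l\geq0}t^{m+l}\tr\bigl[(X_{ml})^*X'_{ml}\bigr]\in\C[[t]],\qquad G(b,a)=(\iY(b),\iY(a)).
\]
The squared Hilbert--Schmidt norm in question is $t^{h_B+h_C}G(a,a)$. Let $\cO\subset\C[[t]]$ be the ring of series that converge for $|t|<1$. Let $\cM_s$ be the $\cO$-module generated by the $G(b,a)$ with $a,b$ homogeneous and $\ell(a)+\ell(b)\leq s$, where $\ell$ denotes the level. Each $\cM_s$ is finitely generated. We must show that $\cM=\bigcup_s\cM_s$ is contained in $\cO$.

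\emph{Step 1: moving a mode around the trace.}
Fix homogeneous $a,b\in A$ and $v\in\cV$, and let $s=\ell(a)+\ell(b)+\wt v$. For $k\in\Z$ set
\begin{align*}
\alpha_k&=(\iY(b),v_k\iY(a)), & \gamma_k&=G(b,v\langle k\rangle a),\\
\beta_k&=(\iY(b),\iY(a)v_k), & \delta_k&=G(v^\dagger\langle-k\rangle b,a).
\end{align*}
Since $v_k$ lowers the level by $k$, equation~\eqref{eq:adjoint} and cyclicity of the finite-dimensional trace give
\[
t^k\alpha_k=(v^\dagger_{-k}\iY(b),\iY(a)),\qquad t^{-k}\beta_k=(\iY(b)v^\dagger_{-k},\iY(a)).
\]
Hence, by~\eqref{eq:J0}, we have $\alpha_k-\beta_k=\gamma_k$ and $t^k\alpha_k-t^{-k}\beta_k=\delta_k$. Solving these two equations gives, for $k\geq1$,
\[
\alpha_{-k}=\frac{t^k\delta_{-k}-t^{2k}\gamma_{-k}}{1-t^{2k}},\qquad
\beta_k=\frac{t^{2k}\gamma_k-t^k\delta_k}{1-t^{2k}}.
\]
By the formula for $v\langle k\rangle$, both $\gamma_k$ and $\delta_k$ are polynomials in $k$ with coefficients in $\cM_{s-1}$. For every integer $i\geq0$, the series $\sum_{k\geq1}k^it^k/(1-t^{2k})$ and $\sum_{k\geq1}k^it^{2k}/(1-t^{2k})$ belong to $\cO$. Therefore
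\begin{equation}\label{eq:sums}
\sum_{k\geq1}k^i\alpha_{-k}\in\cM_{s-1},\qquad \sum_{k\geq1}k^i\beta_k\in\cM_{s-1}\qquad(i=0,1).
\end{equation}

\emph{Step 2: $\cM$ is finitely generated.}
By~\eqref{eq:J2} and~\eqref{eq:sums}, $G(b,v\circ a)\in\cM_{s-1}$. The components of $v\circ a-v_{(-2)}a$ have level at most $\ell(a)+\wt v$. So $G(b,v_{(-2)}a)\in\cM_s$, although the levels of its arguments add up to $s+1$. Conjugating coefficients exchanges the arguments of $G$ and preserves every $\cM_s$, so the same reduction applies to the first argument.

By Lemma~\ref{lem:levels}(i), there is $l_0$ with $A_l\subset C_2(A)$ for $l>l_0$. If the levels of two arguments add up to more than $2l_0$, one of them lies in $C_2(A)$. Thus $\cM_{s+1}=\cM_s$ for $s\geq2l_0$, and $\cM=\cM_{2l_0}$.

\emph{Step 3: a differential equation.}
Take $v=\omega$, so that $v_0=L_0$. Then $\alpha_0\in\cM$ by~\eqref{eq:J1} and~\eqref{eq:sums}, and so $\beta_0=\alpha_0-\gamma_0\in\cM$. On the other hand,
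\[
\alpha_0+\beta_0=\Bigl(t\frac{d}{dt}+h_B+h_C\Bigr)G(b,a).
\]
Let $g=\sum_kg_kt^k$ be a column vector of finitely many series $G(b,a)$ that generate $\cM$. We have shown that $t\,g'=Mg$ for some matrix $M=\sum_kM_kt^k$ over $\cO$.

Fix $0<\tau<1$, and put $K=\sum_k\|M_k\|\tau^k<\infty$ and $x_k=\|g_k\|\tau^k$. Comparing coefficients gives
\[
k\,x_k\leq K\max_{j\leq k}x_j.
\]
For $k>K$ this forces $x_k\leq\max_{j<k}x_j$, so the sequence $(x_k)$ is bounded. As $\tau$ was arbitrary, the entries of $g$ lie in $\cO$, and hence $\cM\subset\cO$.
\end{proof}

\section{Approximating chiral correlation functions}\label{sec:chiral}

\subsection{Truncated transfer operators}

On any module, let $Q=q^{L_0/4}$, and let $P$ be the orthogonal projection onto the levels $0,\ldots,N$. These operators commute, and
\begin{equation}\label{eq:tail}
\|Q\|\leq1,\qquad \|Q-PQ\|\leq q^{(N+1)/4}.
\end{equation}
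Put $Z(x)=\max_j\tr_{B^{(j)}}x^{L_0}$. The next lemma is the only approximation estimate we need.

\begin{lemma}\label{lem:truncation}
Let $X_j:B^{(j)}\to B^{(j-1)}$, $j=1,\ldots,n$, be operators of norm at most $\vartheta$. Then
\[
E=(QX_1Q)\cdots(QX_nQ)-(PQX_1QP)\cdots(PQX_nQP)
\]
satisfies, in operator norm and trace norm,
\[
\|E\|\leq2n\,q^{(N+1)/4}\vartheta^n,\qquad \|E\|_1\leq2n\,q^{(N+1)/4}\vartheta^n\,Z(q^{n/4}).
\]
\end{lemma}

\begin{proof}
Replace the $2n$ factors $Q$ by $PQ$ one at a time. This writes $E$ as a sum of $2n$ products. Each contains the $X_j$, one factor $Q-PQ$, and $2n-1$ factors equal to $Q$ or $PQ$. The first bound follows from~\eqref{eq:tail}. For the second, apply H\"older's inequality with the Schatten $(2n-1)$-norm on the last group of factors, and use $\tr Q^{2n-1}\leq Z(q^{n/4})$.
\end{proof}

\subsection{The approximating MPS}

By Proposition~\ref{prop:HS} with $t=\sqrt q$, and since the $S^{(j)}$ are finite-dimensional,
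\[
\vartheta:=\max_j\ \sup\bigl\{\|Q\,\iY_j(a)\,Q\|: a\in S^{(j)},\ \|a\|\leq1\bigr\}<\infty.
\]
The prefactors in genus $0$ and $1$ are
\begin{equation}\label{eq:prefactor}
\Lambda_0=\vartheta^n,\qquad \Lambda_1=\vartheta^n\min\bigl\{Z(q^{n/4}),\ \tr_{B^{(0)}}r^{L_0}\bigr\}.
\end{equation}
Both are finite, also for $r=1$.

\begin{theorem}[Chiral CFTs]\label{thm:chiral}
Let $\sigma^{(g)}$, $g=0,1$, be the MPS with
\[
\mathsf A_j(a)=P\,\W_j(a)\,P,\qquad \mathsf X=|\vac\rangle\langle\vac|\quad(g=0),\qquad \mathsf X=Pr^{L_0}\quad(g=1).
\]
Its bond dimension is $D=\max_jd_{B^{(j)}}(N)$. For all unit vectors $a_j\in S^{(j)}$, the series $F^{(g)}$ converges absolutely, and
\[
\bigl|F^{(g)}-\sigma^{(g)}(a_1\otimes\cdots\otimes a_n)\bigr|\leq2n\,q^{(N+1)/4}\Lambda_g.
\]
\end{theorem}

Blocks of different sizes are padded with zeros. If the modules and intertwiners do not depend on $j$, the tensor $\mathsf A_j$ depends neither on $j$ nor on $n$.

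\begin{proof}
Put $X_j=Q\,\iY_j(a_j)\,Q$, so that $\W_j(a_j)=QX_jQ$. In either series in~\eqref{eq:transfer}, the term with levels $m_0,\ldots,m_{n-1}$ in $B^{(0)},\ldots,B^{(n-1)}$ has modulus at most
\[
\vartheta^n\,\dim B^{(0)}_{m_0}\;q^{(m_0+\cdots+m_{n-1})/2}.
\]
This is summable, so~\eqref{eq:transfer} holds with $\T$ read as a product of bounded operators. With $E$ as in Lemma~\ref{lem:truncation}, the two errors are $|\langle\vac,E\vac\rangle|\leq\|E\|$ and $|\tr[Er^{L_0}]|\leq\min\{\|E\|_1,\|E\|\tr r^{L_0}\}$.
\end{proof}

\begin{remark}[Comparison with~\cite{KS}]\label{rem:compare}
The bound on $\|E\|$ also controls matrix elements between arbitrary boundary vectors. Moreover, the lemma applies to the operators $X_j=\W_{j,\sqrt q}(q^{L_0/4}a_j,z)$, in the notation of~\cite{KS}. The product of the $QX_jQ$ is then exactly the transfer operator used there. Our bound on $\|E\|$ is smaller than the corresponding bound in~\cite[Section~5.2]{KS}, which is at least $\sqrt3\,n\,q^{N/4}\bigl(\vartheta/(1-\sqrt q)\bigr)^n$ for a norm bound $\vartheta$ on these $X_j$. The bond dimension there is $d_B(M+nN)$, with a second cutoff $M$.
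\end{remark}

\begin{remark}[Other insertion points]\label{rem:points}
Suppose only that $0<|z_{j+1}/z_j|\leq q$. Then consecutive fields are separated by $q^{L_0}$ times a contraction commuting with $P$ and $Q$, and this contraction can be absorbed into $X_j$. The theorem holds as before, with site-dependent tensors and, in genus $1$, with $\mathsf p=rq\,z_n/z_1$. For example, a translation and a rotation take $n$ equispaced points on a line in $\C$ to $z_j=(n+1-j)d$. Their ratios are at most $1-1/n$, so the bounds hold with $q=e^{-1/n}$.
\end{remark}

\begin{example}[Wess--Zumino--Witten models]
Let each $S^{(j)}$ be the top level of $A^{(j)}$. The zero modes of the currents commute with $P$ and $L_0$. By~\eqref{eq:J0} with $k=0$, the tensors $\mathsf A_j$ therefore intertwine the actions of the underlying Lie algebra. As in~\cite{KS}, the approximating MPS is group-covariant.
\end{example}

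\subsection{Scaling of the bond dimension}

\begin{corollary}\label{cor:scaling}
Let $0<\eps<1$ and $D_0=\max_j\dim B^{(j)}_0$. An error of at most $\eps\Lambda_g$ is achieved with
\[
D\leq D_0\exp\left(2\pi\sqrt{\frac{2C_\cV}{3d}\log\frac{2n}{\eps}}\right).
\]
\end{corollary}

\begin{proof}
Take $N=\lfloor(4/d)\log(2n/\eps)\rfloor$ in Theorem~\ref{thm:chiral}, and apply Lemma~\ref{lem:levels}(ii).
\end{proof}

With the modules, intertwiners and spaces $S^{(j)}$ drawn from a fixed finite list, this gives the following.
\begin{enumerate}[(i)]
\item For fixed $n$ and $d$, we have $D=O(\eps^{-\eta})$ for every $\eta>0$. This holds equally for absolute error $\eps$.
\item For fixed $\eps$ and $d$, we have $\log D=O(\sqrt{\log n})$. For absolute error $\eps$, we get $\log D=O(\sqrt n)$, because $\Lambda_g\leq e^{O(n)}$.
\item For fixed $\eps$ and fixed length $L=nd$, we have $\log D=O(\sqrt{n\log n})$. So $D$ is sub-exponential in $1/d=n/L$.
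\end{enumerate}
The prefactor in~\cite{KS} contains an extra factor $(1-\sqrt q)^{-n}\geq n\sqrt q$. In those units the factor $n$ in the error bound disappears, and (iii) becomes $\log D=O(\sqrt n)$.

\section{Finitely correlated states for full CFTs}\label{sec:full}

We use the setting of~\cite{HK} and~\cite[Section~6.1]{KS}. The space of a diagonal full CFT is a finite orthogonal sum
\[
\cH=\bigoplus_iA[i]\otimes A[i]',
\]
where $A[i]$ is an irreducible unitary module and $A[i]'$ is its contragredient. The field $\mathbb Y(\psi,(z,\bar z))$ is a finite sum of tensor products of an intertwiner in $z$ with an intertwiner in $\bar z$. The field of the vacuum $\Omega=\vac\otimes\vac'$ is the identity.

The correlation functions of $\psi_1,\ldots,\psi_n\in\cH$ are defined as in Section~\ref{sec:transfer}, with $\bar z_j=\bar zq^j$ in the second tensor factor. Thus~\eqref{eq:transfer} holds with $\iY_j(a_j)$ replaced by $\mathbb Y(\psi_j):=\mathbb Y(\psi_j,(1,1))$, with $\vac$ replaced by $\Omega$, and with $L_0$ replaced by $\mathbb L_0=L_0\otimes\mathbf I+\mathbf I\otimes L_0$. We make the same replacements in $Q$, $\W$ and $Z$.

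Fix a finite-dimensional subspace $S\subset\cH$. The operator $Q\,\mathbb Y(\psi)\,Q$ is a finite sum of tensor products of operators that are bounded by Proposition~\ref{prop:HS}. Hence the supremum $\vartheta$ of its norm over the unit ball of $S$ is finite.

To feed fields into an FCS, we label them by matrices, through any linear map $\pi:\Mat_p\to S$. For a basis $\{\varphi_k\}$ of $S$, the choice $\pi(|k\rangle\langle l|)=\delta_{kl}\varphi_k$ gives the diagonal inputs of~\cite[Theorem~1.1]{KS}. If $S=\bigoplus_iS[i]\otimes S[i]'$, one may instead identify $S$ with block-diagonal matrices, as in~\cite[Section~6.3]{KS}.

\begin{theorem}[Full CFTs]\label{thm:full}
Let $D=\sum_id_{A[i]}(N)$. There are an FCS $\sigma^{(0)}$ and a sum $\sigma^{(1)}$ of at most $D^2$ FCS, all of bond dimension $2D$ and generated by one map $\mathbb E$ independent of $n$, with the following property. Suppose that the $\psi_j=\pi(\Psi_j)$ are unit vectors, equal to $\Omega$ outside a set of $m\geq1$ sites. Then
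\[
\bigl|F^{(g)}-\sigma^{(g)}(\Psi_1\otimes\cdots\otimes\Psi_n)\bigr|\leq2m\,q^{(N+1)/4}\Lambda_g\qquad(g=0,1),
\]
where $\Lambda_g$ is given by~\eqref{eq:prefactor} with $m$ in place of $n$.
\end{theorem}

\begin{proof}
Let $P$ project both tensor factors of each summand of $\cH$ onto the levels $0,\ldots,N$. Then~\eqref{eq:tail} holds, so Lemma~\ref{lem:truncation} and the proof of Theorem~\ref{thm:chiral} apply. A vacuum insertion contributes $\W(\Omega)=q^{\mathbb L_0}$. This is a contraction commuting with $P$ and $Q$, so it can be absorbed into a neighbouring $X_j$, leaving $m$ factors. With
\[
\T^{[N]}=P\W(\psi_1)P\cdots P\W(\psi_n)P,
\]
the numbers $\langle\Omega,\T^{[N]}\Omega\rangle$ and $\tr[r^{\mathbb L_0}\T^{[N]}]$ therefore approximate $F^{(0)}$ and $F^{(1)}$ as claimed. It remains to write them in terms of FCS.

Identify $P\cH=\bigoplus_i\operatorname{End}(PA[i])$ with the block-diagonal matrices in $\Mat_D$. Then $\Omega$ becomes a rank-one projection. Define a linear map $\mathbb F:\Mat_p\otimes\Mat_D\to\Mat_D$ by letting $\mathbb F(\Psi\otimes Y)$ be $P\W(\pi(\Psi))P$ applied to the block-diagonal part of $Y$. Expanding in matrix units, we can write any such map as a finite sum $\mathbb F(\,\cdot\,)=\sum_\mu U_\mu^*(\,\cdot\,)V_\mu$ with $U_\mu,V_\mu:\C^D\to\C^p\otimes\C^D$. The map
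\[
\mathbb E(\,\cdot\,)=\sum_\mu(U_\mu\oplus V_\mu)^*(\,\cdot\,)(U_\mu\oplus V_\mu):\ \Mat_p\otimes\Mat_{2D}\to\Mat_{2D}
\]
is completely positive. On upper right corners it acts as $\mathbb F$, that is, $\mathbb E_\Psi(Y)_{12}=\mathbb F(\Psi\otimes Y_{12})$.

Given a positive matrix $\Phi\in P\cH$ and a linear functional $\lambda$ on $P\cH$, extended to $\Mat_D$, set
\[
e=\begin{pmatrix}\Phi&\Phi\\ \Phi&\Phi\end{pmatrix}\geq0,\qquad \rho(Y)=\lambda(Y_{12}).
\]
The FCS $(\mathbb E,\rho,e)$ takes the value $\lambda(\T^{[N]}\Phi)$ on $\Psi_1\otimes\cdots\otimes\Psi_n$. In genus $0$, choose $\Phi=\Omega$ and $\lambda=\langle\Omega,\cdot\,\rangle$. In genus $1$, choose a basis $\{\Phi_\alpha\}$ of $P\cH$ consisting of positive matrices, with dual basis $\{\lambda_\alpha\}$. Then
\[
\tr[r^{\mathbb L_0}\T^{[N]}]=\sum_\alpha(\lambda_\alpha\circ r^{\mathbb L_0})(\T^{[N]}\Phi_\alpha)
\]
is a sum of at most $D^2$ such values.
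\end{proof}

Corollary~\ref{cor:scaling} carries over to the bond dimension $2D$, with $m$ in place of $n$ and $D_0=2\sum_i\dim A[i]_0$. For diagonal inputs one can also obtain a purely generated FCS, of bond dimension at most $D^2+1$, by applying the same corner construction to the matrices $\Gamma_k=P\W(\varphi_k)P\oplus1$ on $P\cH\oplus\C$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorems~\ref{thm:chiral} and~\ref{thm:full} with Lemma~\ref{lem:levels}(ii).
\end{proof}

\section{Summary and outlook}\label{sec:outlook}

The approximation theorem rests on two facts: damped fields are bounded, and the remaining damping suppresses high levels exponentially. The first follows from one differential equation. The second is~\eqref{eq:tail}, and it serves both genera and both kinds of theory.

Like the general argument in~\cite{KS}, ours gives no explicit bound on $\vartheta$ as $d\to0$. Polynomial energy bounds, such as those in~\cite{OAI}, would supply one: if $\|\iY(a)_{ml}\|=O((1+m+l)^k)$, then summing over blocks gives $\vartheta=O(d^{-k-2})$. It would be useful to know whether such bounds for intertwiners have a proof as short as that of Proposition~\ref{prop:HS}.

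\appendix

\section{Bounds on the levels of a module}\label{app:levels}

We prove Lemma~\ref{lem:levels}. The filtration below is that of~\cite{GN,Buhl}, and the estimate on partitions is Siegel's argument~\cite{Apostol}, also used in~\cite{KS}.

We may assume that $A$ is irreducible. Let $F_s$ be spanned by the vectors $v^1_{k_1}\cdots v^\mu_{k_\mu}a$ with $a\in A_0$, homogeneous $v^i$, and $\sum_i\wt v^i\leq s$. Then $F_{-1}=0$, $F_0=A_0$ and $\bigcup_sF_s=A$. The space $\gr A=\bigoplus_sF_s/F_{s-1}$ has the same level dimensions as $A$. Each mode $v_k$ induces an operator $\bar v_k$ on $\gr A$ that raises $s$ by $\wt v$, and these operators generate $\gr A$ from $A_0$.

The $\bar v_k$ commute, because $[u_k,v_l]$ is a combination of modes of vectors of weight less than $\wt u+\wt v$. If $\wt v>0$ and $k\geq0$, then $\bar v_k$ kills $A_0$ and hence vanishes. For $\wt v>0$, put $\bar v(x)=\sum_{k\geq1}\bar v_{-k}x^k$. The Jacobi identity expresses the modes of $u_{(-1)}v$ and $u_{(-2)}v$ through products of a mode of $u$ and a mode of $v$. It gives
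\[
\overline{u_{(-1)}v}(x)=\bar u(x)\,\bar v(x),\qquad \bar w(x)=0\quad\text{for homogeneous }w\in C_2(\cV),
\]
the latter because $\wt(u_{(-2)}v)=\wt u+\wt v+1$. Choose at most $C_\cV$ homogeneous vectors $u^i$ of positive weight that span $\cV$ modulo $\C\vac+C_2(\cV)$. Then $\gr A$ is spanned by monomials in the commuting operators $\bar u^i_{-k}$, $k\geq1$, applied to $A_0$.

\begin{proof}[Proof of (i)]
For large $\mu$, the vector $(u^i_{(-1)})^\mu u^i$ has large weight and so lies in $C_2(\cV)$. Thus $\bar u^i(x)$ is nilpotent. Its lowest coefficient is then nilpotent; subtracting that term and repeating shows that all its coefficients are. So only finitely many nonzero monomials have $k\leq\wt u^i$ in every factor $\bar u^i_{-k}$.

For large $l$, level $l$ of $\gr A$ is therefore spanned by monomials containing a factor with $k>\wt u^i$, which we write on the left. Such a mode is $u^i_{(-j)}$ with $j\geq2$. Its range lies in $C_2(A)$, by induction on $j$ using $(L_{-1}u)_{(-j)}=j\,u_{(-j-1)}$. Hence $F_s\cap A_l\subset C_2(A)+(F_{s-1}\cap A_l)$ for all $s$, and so $A_l\subset C_2(A)$.
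\end{proof}

\begin{proof}[Proof of (ii)]
For $y>0$, counting monomials gives
\[
e^{-Ny}d_A(N)\leq\sum_{l\geq0}e^{-ly}\dim A_l\leq\dim A_0\prod_{k\geq1}(1-e^{-ky})^{-C_\cV}.
\]
Moreover,
\[
-\sum_{k\geq1}\log(1-e^{-ky})=\sum_{j\geq1}\frac{1}{j(e^{jy}-1)}\leq\frac{\pi^2}{6y}.
\]
Thus $d_A(N)\leq\dim A_0\cdot\exp\bigl(Ny+C_\cV\pi^2/(6y)\bigr)$, and the infimum over $y$ is the stated bound.
\end{proof}

\end{document}
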